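\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Products of four random unipotent Sylow subgroups in groups of Lie type of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pyber asked whether a bounded number of random unipotent Sylow subgroups is enough to factorize a large finite simple group of Lie type. Skresanov showed that \( 11 \) are enough when the rank is bounded. We prove, with no restriction on the rank or the field, that a quasisimple group of Lie type \( G \) is a product of \( 4 \) random unipotent Sylow subgroups with probability tending to \( 1 \) as \( |G| \to \infty \). For \( 3 \) subgroups the probability tends to \( 0 \). As the rank grows, the probability that \( 4 \) subgroups fail is \( m(G)^{-1+o(1)} \), where \( m(G) \) is the least index of a proper parabolic subgroup. We also obtain an equidistribution theorem and an application to finite linear groups.
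\end{abstract}

\section{Introduction}

Let \( G \) be a finite simple group of Lie type in characteristic \( p \). Its Sylow \( p \)-subgroups are called \emph{unipotent}. Liebeck and Pyber~\cite{liebeckPyber} proved that \( G \) can be factorized into \( 25 \) of them, and Babai, Nikolov and Pyber~\cite{babaiNP} announced a factorization of length \( 5 \). Length \( 4 \) was reached for untwisted groups in~\cite{vavilovSS}, and in general by Garonzi, Levy, Mar\'oti and Simion~\cite{marotiUUUU} and by Smolensky~\cite{smolensky}.

In this paper a \emph{group of Lie type} is a quasisimple central quotient of \( \mathbf{G}^F \), where \( \mathbf{G} \) is a simply connected simple algebraic group and \( F \) is a Steinberg endomorphism. The proof in~\cite[Section~2]{marotiUUUU} covers all these groups.

\begin{proposition}[\cite{marotiUUUU}]\label{uuuu}
If \( U \) and \( V \) are opposite unipotent Sylow subgroups of a group of Lie type \( G \), then \( G = UVUV \).
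\end{proposition}

Here the four factors are in a very particular position. The following question of Pyber, recorded in~\cite{skresanov}, concerns factors chosen independently and uniformly at random.
\smallskip

\noindent
\textbf{Question.}
\emph{Is there an absolute constant \( k \) such that, for finite simple groups of Lie type \( G \), the probability that the product of \( k \) random unipotent Sylow subgroups equals \( G \) tends to \( 1 \) as \( |G| \to \infty \)?}
\smallskip

Skresanov~\cite[Theorem~1]{skresanov} proved that \( k = 11 \) works for quasisimple groups of bounded rank. Our main result removes the restriction on the rank and gives the best possible number of factors.

\begin{theorem}\label{main}
Let \( G \) be a finite quasisimple group such that \( G/Z(G) \) is a simple group of Lie type in characteristic \( p \). Let \( \pi_k(G) \) be the probability that the product of \( k \) random Sylow \( p \)-subgroups equals \( G \). Then
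\[ \pi_4(G) \to 1 \quad\text{and}\quad \pi_3(G) \to 0 \quad\text{as } |G| \to \infty. \]
\end{theorem}

\begin{corollary}
Pyber's question has a positive answer, and the least admissible constant is \( 4 \).
\end{corollary}

We can also say how fast \( \pi_4(G) \) converges. Let \( r \) be the rank of the \( (B,N) \)-pair of \( G \), let \( q \) be its field parameter (see Section~\ref{rand}), and let \( m(G) \) be the least index of a proper parabolic subgroup.

\begin{theorem}\label{rate}
There is an absolute constant \( C \) such that for every group of Lie type \( G \),
\[ \frac{q^{-7}}{m(G)} \leq 1 - \pi_4(G) \leq \frac{(qr)^C}{m(G)}. \]
In particular, \( 1 - \pi_4(G) = m(G)^{-1+o(1)} \) as \( r \to \infty \), uniformly in \( q \).
\end{theorem}

This resembles a theorem of Liebeck and Shalev~\cite{liebeckShalevGen}: the probability that two random elements fail to generate a nonabelian finite simple group is, up to constant factors, the reciprocal of the least index of a proper subgroup.

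Although three random factors rarely give the whole group, they give most of it. Outside of a few small types, four factors cover the group evenly.

\begin{theorem}\label{mix}
Fix \( \epsilon > 0 \), and let \( U_1, \dots, U_4 \) be random unipotent Sylow subgroups of a group of Lie type \( G \). The following hold with probability tending to \( 1 \) as \( |G| \to \infty \).
\begin{enumerate}
\item[(a)] \( |U_1U_2U_3| \geq (1-\epsilon)|G| \).
\item[(b)] If \( \mathbf{G} \) is not of type \( A_1 \), \( A_2 \), \( A_3 \) or \( B_2 \), then for every \( g \in G \) the number of factorizations \( g = u_1u_2u_3u_4 \) with \( u_i \in U_i \) lies between \( (1-\epsilon)|U_1|^4/|G| \) and \( (1+\epsilon)|U_1|^4/|G| \).
\end{enumerate}
\end{theorem}

In bounded rank, Theorem~\ref{main} is a short consequence of two observations from~\cite{skresanov}: two random unipotent Sylow subgroups are usually opposite, and \( UVU \) contains the big Bruhat cell. The real difficulty is the case of a fixed field and growing rank, where the first observation fails. For instance, in \( \SL_n(q) \) the probability of being opposite is \( \prod_{i=1}^n (1-q^{-1})/(1-q^{-i}) \), which is exponentially small in \( n \).

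For large rank we use characters. Averaging over the random conjugates reduces the problem to bounding the sum of \( d_\chi^{5/2}\chi(1)^{-1/2} \) over the nontrivial irreducible characters \( \chi \), where \( d_\chi \) is the dimension of the space of \( U \)-fixed vectors (Lemma~\ref{moment}). This averaging is a form of the generalized Frobenius formula of Gill, Lifshitz, Pyber and Szab\'o, which was used in the proof of the Liebeck--Nikolov--Shalev conjecture~\cite{glps, lifshitz}. We bound the sum by induction on the rank (Lemma~\ref{step}). A few characters escape the induction, and for them the action on \( U \)-fixed vectors is simple enough to be treated directly (Lemmas~\ref{special} and~\ref{specialsmall}).

Liebeck and Pyber~\cite[Theorem~A]{liebeckPyber} applied their factorization to finite linear groups in large characteristic, and a random version with \( 11 \) factors is given in~\cite[Theorem~2]{skresanov}. We reduce the number of factors to \( 4 \) and bound the error.

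\begin{theorem}\label{lpmain}
For every \( n \geq 1 \) there is a constant \( f(n) \) with the following property. If \( \F \) is a field of characteristic \( p > 0 \), and \( G \leq \GL_n(\F) \) is a finite group generated by elements of order \( p \), then the product of \( 4 \) random Sylow \( p \)-subgroups equals \( G \) with probability at least \( 1 - f(n)/p \).
\end{theorem}

The paper is organized as follows. Section~\ref{rand} fixes the notation and contains the arguments based on the Bruhat decomposition. Section~\ref{fourier} reduces the problem to a character sum, which is estimated in Section~\ref{fixed}. Theorems~\ref{main}--\ref{mix} are proved in Section~\ref{mainsec}, and Theorem~\ref{lpmain} in Section~\ref{appsec}.

\section{Random Sylow subgroups and Bruhat cells}\label{rand}

We begin with standard facts, for which we refer to~\cite{carter, carter2} and~\cite[Chapter~2]{cfsg3}. Let \( G \) be a group of Lie type. The parameter \( q \) is normalized as in~\cite{carter}, so unitary groups have their natural module over \( \F_{q^2} \), and Suzuki and Ree groups are defined over \( \F_{q^2} \) with \( q \) irrational. As \( G \) is quasisimple, \( q \geq 2 \).

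Fix a split \( (B,N) \)-pair with \( B = UH \), where \( U \) is a unipotent Sylow subgroup. The Weyl group \( W = N/H \) has simple roots \( \alpha_1, \dots, \alpha_r \), simple reflections \( s_1, \dots, s_r \), length function \( \ell \) and longest element \( w_0 \). We put \( V = U^{w_0} \), and say that \( n \in N \) \emph{lies over} its image in \( W \). Let \( X_i \) and \( X_{-i} \) be the root subgroups of \( \alpha_i \) and \( -\alpha_i \), and set
\[ q_i = |X_i|, \qquad G_i = \langle X_i, X_{-i} \rangle, \qquad H_i = H \cap G_i. \]
Then \( q \leq q_i \leq q^6 \), the subgroups \( G_i \) generate \( G \), and \( H = H_1 \cdots H_r \). Fix \( n_i \in N \cap G_i \) lying over \( s_i \).

The group \( G \) is the disjoint union of the double cosets \( UnU \), \( n \in N \). If \( n, n' \) lie over \( w, w' \) and \( \ell(ww') = \ell(w) + \ell(w') \), then \( UnUn'U = Unn'U \). The number \( |BwB|/|B| \) is the product of the \( q_i \) along a reduced word for \( w \). Such a word extends to a reduced word for \( w_0 \), so
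\begin{equation}\label{cell}
\frac{|BwB|}{|G|} \leq \frac{|BwB|}{|Bw_0B|} \leq q^{\ell(w) - \ell(w_0)}.
\end{equation}

Throughout, \( U_i = g_iUg_i^{-1} \), where \( g_1, g_2, \dots \) are independent uniformly random elements of \( G \). The elements \( x_i = g_i^{-1}g_{i+1} \) are also independent and uniform, and
\begin{equation}\label{translate}
U_1 \cdots U_k = g_1 \cdot Ux_1Ux_2 \cdots Ux_{k-1}U \cdot g_k^{-1}.
\end{equation}

\begin{lemma}\label{opposite}
If \( x_1, x_2, x_3 \in Bw_0B \), then \( Ux_1Ux_2U \supseteq Bw_0B \) and
\[ Ux_1Ux_2Ux_3U = Bw_0Bw_0B = G. \]
\end{lemma}
\begin{proof}
We first recall from the proof of~\cite[Proposition~2]{skresanov} why \( Bw_0B \subseteq UVU \). Let \( n \) lie over \( w_0 \). By Proposition~\ref{uuuu}, \( nv \in UVU \) for some \( v \in V \). Since \( nv = (nvn^{-1})n \) and \( nvn^{-1} \in U \), we get \( UnU \subseteq UVU \), as required.

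We may assume that \( x_1, x_2, x_3 \) belong to \( N \). Then \( h = x_1x_2 \in H \), and \( Ux_1Ux_2U = UVUh \supseteq Bw_0B \). Consequently,
\[ Ux_1Ux_2Ux_3U \supseteq Bw_0Bx_3U = Bw_0Bw_0B. \]
Finally, \( Bs_iBw_0B \supseteq Bw_0B \) for all \( i \), and by induction on the length we have \( BwBw_0B \supseteq Bw_0B \) for all \( w \in W \). Hence \( Bw_0Bw_0B \) meets, and therefore contains, every cell \( BwB \).
\end{proof}

By~\eqref{cell}, \( |Bw_0B| \geq (1 - |W|/q)|G| \); this is a quantitative form of~\cite[Theorem~3]{skresanov}. Together with~\eqref{translate} it gives the following.

\begin{corollary}\label{largeq}
We have \( \pi_4(G) \geq 1 - 3|W|/q \). Moreover, the inequality \( |U_1U_2U_3| \geq (1 - |W|/q)|G| \) holds with probability at least \( 1 - 2|W|/q \).
\end{corollary}

It is known that \( G \) has a factorization into three unipotent Sylow subgroups only when \( H = 1 \), see~\cite{marotiUUUU}. The next lemma counts such factorizations.

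\begin{lemma}\label{three}
If \( H \neq 1 \), then \( \pi_3(G) = 0 \). If \( H = 1 \), then \( \pi_3(G) = (|U|^2/|G|)^2 \).
\end{lemma}
\begin{proof}
Suppose that \( G = Ux_1Ux_2U \), and let \( n \in N \cap Ux_1U \) lie over \( w \). As the product contains the identity, \( Ux_2U = Un^{-1}U \). Thus every \( g \in G \) lies in \( UnUn^{-1}U \), that is, \( n \in UgUnU \). For \( g \in H \) this says that \( n \in UgnU \), so \( g = 1 \). For \( g = n_i \) it forces \( \ell(s_iw) < \ell(w) \). Hence \( H = 1 \), \( w = w_0 \), and \( x_1, x_2 \in Bw_0B \).

Conversely, under these conditions \( Ux_1Ux_2U = Bw_0Bw_0B = G \). It remains to note that \( |Bw_0B| = |U|^2 \) when \( H = 1 \).
\end{proof}

\begin{lemma}\label{lower}
We have \( 1 - \pi_4(G) \geq q^{-7}/m(G) \).
\end{lemma}
\begin{proof}
Let \( P \geq B \) be a parabolic subgroup of index \( m(G) \). If \( x_3 \in P \) and \( x_1^{-1} \notin Bx_2P \), then \( 1 \notin Ux_1Ux_2Ux_3U \). By independence, it is enough to show that \( |G \setminus D| \geq q^{-7}|G| \) for every \( (B,P) \)-double coset \( D \).

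Since \( P \) is itself such a double coset, \( D \neq G \). Hence \( P_iD \neq D \) for some minimal parabolic subgroup \( P_i = B \cup Bs_iB \). The set \( P_iD \) is a single \( (P_i,P) \)-double coset and it meets \( G \setminus D \), so \( P_i(G \setminus D) = G \). As \( G \setminus D \) is left \( B \)-invariant, we obtain \( |G| \leq (q_i+1)|G \setminus D| \leq q^7|G \setminus D| \).
\end{proof}

\section{Averaging over conjugates}\label{fourier}

For \( \chi \in \Irr(G) \), let \( \rho = \rho_\chi \) be a unitary representation with character \( \chi \) on a space \( M = M_\chi \). Let \( M^U \) be the subspace of \( U \)-fixed vectors, and put \( d_\chi = \dim M^U \). For \( \mathcal{X} \subseteq \Irr(G) \) define
\[ \sigma(\mathcal{X}) = \sum_{\chi \in \mathcal{X}} \frac{d_\chi^{5/2}}{\chi(1)^{1/2}}, \qquad\text{and let}\quad \sigma_G = \sigma(\Irr(G) \setminus \{1\}). \]
The operator \( \Pi_i = |U|^{-1}\sum_{u \in U_i} \rho(u) \) is a random orthogonal projection of rank \( d_\chi \). Writing \( \|\cdot\| \) for the Hilbert--Schmidt norm, set
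\[ Y_\chi = \chi(1)\, d_\chi^{1/2}\, \|\Pi_1\Pi_2\Pi_3\Pi_4\|. \]
Finally, let
\[ \nu_k(g) = \frac{|G|}{|U|^k} \cdot |\{ (u_1, \dots, u_k) \in U_1 \times \dots \times U_k \mid u_1 \cdots u_k = g \}|. \]
The function \( \nu_k \) has mean value \( 1 \) on \( G \), and its support is \( U_1 \cdots U_k \).

Part~(a) of the next lemma is the case of the averaging formula from~\cite{glps, lifshitz} that we need.

\begin{lemma}\label{moment}
The following statements hold.
\begin{enumerate}
\item[(a)] \( \E \|\Pi_1 \cdots \Pi_k\|^2 = d_\chi^k/\chi(1)^{k-1} \) for all \( \chi \) and \( k \geq 1 \).
\item[(b)] \( \max_{g \in G} |\nu_4(g) - 1| \leq \sum_{\chi \neq 1} Y_\chi \).
\item[(c)] \( \Pr\bigl( \sum_{\chi \in \mathcal{X}} Y_\chi \geq \epsilon \bigr) \leq \sigma(\mathcal{X})^2/\epsilon^2 \) for all \( \mathcal{X} \subseteq \Irr(G) \) and \( \epsilon > 0 \).
\item[(d)] \( \E |G \setminus U_1U_2U_3| \leq \sigma_G^2\, |G| \).
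\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Schur's lemma, \( \E \Pi_k \) is the scalar \( d_\chi/\chi(1) \). We have
\[ \|\Pi_1 \cdots \Pi_k\|^2 = \tr(\Pi_1 \cdots \Pi_{k-1}\Pi_k\Pi_{k-1} \cdots \Pi_1), \]
so averaging over \( U_k \) gives \( (d_\chi/\chi(1))\|\Pi_1 \cdots \Pi_{k-1}\|^2 \). Now use induction, starting from \( \|\Pi_1\|^2 = d_\chi \).

(b) By Fourier inversion,
\[ \nu_k(g) = 1 + \sum_{\chi \neq 1} \chi(1) \tr(\Pi_1 \cdots \Pi_k\, \rho_\chi(g)^{-1}). \]
For \( k = 4 \), write the operator under the trace as the product of \( \Pi_1\Pi_2\Pi_3\Pi_4 \) and \( \Pi_4\rho_\chi(g)^{-1} \). The second factor has norm \( d_\chi^{1/2} \), so the claim follows from the Cauchy--Schwarz inequality.

(c) By (a), \( \E Y_\chi^2 = d_\chi^5/\chi(1) \). Hence \( \E (\sum_{\chi \in \mathcal{X}} Y_\chi)^2 \leq \sigma(\mathcal{X})^2 \) by Minkowski's inequality, and we apply Markov's inequality.

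(d) By the Plancherel formula and (a),
\[ \E \frac{|G \setminus U_1U_2U_3|}{|G|} \leq \E \frac{1}{|G|}\sum_{g \in G} (\nu_3(g) - 1)^2 = \sum_{\chi \neq 1} \frac{d_\chi^3}{\chi(1)} \leq \sigma_G^2. \qedhere \]
\end{proof}

\section{Fixed vectors in groups of large rank}\label{fixed}

In this section \( r \geq 9 \), so \( G \) is classical and \( W \) has type \( A_r \), \( B_r \) or \( D_r \). We realize \( W \) as a group of permutations or signed permutations of vectors \( e_1, e_2, \dots \), with \( \alpha_i = e_i - e_{i+1} \) for \( i < r \). The last simple root is \( e_r - e_{r+1} \), \( e_r \) or \( e_{r-1} + e_r \), respectively. For \( i < r \) the group \( G_i \) is a central quotient of \( \SL_2(q_1) \), where \( q_1 = q^2 \) for unitary groups and \( q_1 = q \) otherwise. The group \( G_r \) is a central quotient of \( \SL_2(q) \), \( \SL_2(q^2) \) or \( \SU_3(q) \). In particular, \( |H_i| < q^2 \) for all \( i \).

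Let \( P' \) and \( P \) be the standard maximal parabolic subgroups obtained by omitting \( s_1 \) and \( s_2 \), respectively. Counting (singular) points in the natural module gives \( |G:P'| = \omega_r \) and \( |P' : P \cap P'| = \omega_{r-1} \), where
\[ \omega_j = \frac{q^{j+1}-1}{q-1} \ \text{ for } W \text{ of type } A_r, \qquad \omega_j = \frac{(q_1^j - 1)(tq_1^{j-1} + 1)}{q_1 - 1} \ \text{ otherwise}. \]
Here \( t = q_r \leq q^3 \) for \( W \) of type \( B_r \), and \( t = 1 \) for \( W \) of type \( D_r \). We have \( \omega_1 \leq q^5 \), and \( \omega_j/\omega_{j-1} \leq q_1(q_1+1) \leq q^5 \) for \( j \geq 2 \). On the other hand, the unipotent radical of a proper parabolic subgroup involves at least \( r \) roots, and its order is less than the index of that subgroup. Therefore
\begin{equation}\label{index}
q^r \leq m(G) \leq q^{5r}, \qquad |P' : P \cap P'| \geq q^{-5}m(G).
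\end{equation}

Characters with \( d_\chi = 0 \) contribute nothing to the sums of Section~\ref{fourier}. We call a character \( \chi \in \Irr(G) \) with \( d_\chi > 0 \) \emph{special} if \( G_1 \) fixes \( M_\chi^U \) pointwise, and \emph{ordinary} otherwise. Let \( \mathcal{S} \) and \( \mathcal{O} \) be the sets of special and ordinary characters.

We compare the ordinary characters with the characters of \( K = \langle G_3, \dots, G_r \rangle \). This is a group of Lie type of rank \( r-2 \) with the same parameter \( q \), and \( U_K = U \cap K \) is a unipotent Sylow subgroup of \( K \). The degree bound in the next proof uses orbits on characters of a unipotent radical, a method going back to Landazuri and Seitz~\cite{landazuriSeitz}.

\begin{lemma}\label{step}
We have \( \sigma(\mathcal{O}) \leq r^5q^{25}\, m(G)^{-1/2}\, \sigma(\Irr(K)) \).
\end{lemma}
\begin{proof}
Let \( P = QL \) be the standard Levi decomposition. Then \( L = H_2G_1K \), the subgroups \( G_1 \) and \( K \) commute, and \( U = QX_1U_K \). The subgroup \( K \) is normal in \( L \), of index at most \( |H_2||G_1| \leq q^8 \).

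Let \( \chi \in \mathcal{O} \). The \( L \)-module \( M^Q \) contains \( M^U \), so \( G_1 \) acts on it nontrivially. As \( G_1 \) is generated by conjugates of the abelian group \( X_1 \), there is a nontrivial linear character of \( X_1 \) whose eigenspace \( M_0 \) in \( M^Q \) is nonzero. The space \( M_0 \) is invariant under \( K \) and under \( U \). Choose an irreducible constituent \( \psi \) of the \( K \)-module \( M_0 \), and say that \( \chi \) is \emph{assigned} to \( \psi \).

We claim first that
\begin{equation}\label{degree}
\chi(1) \geq q^{-5}m(G)\,\psi(1).
\end{equation}
Let \( R \) be the unipotent radical of \( P' \). Every positive root other than \( \alpha_1 \) which involves \( \alpha_1 \) also involves \( \alpha_2 \), so all root subgroups of \( R \) except \( X_1 \) lie in \( Q \). Thus \( R \) acts on \( M_0 \) by a linear character \( \mu \), and \( X_1 \) is the only root subgroup of \( R \) on which \( \mu \) is nontrivial.

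Let \( I \) be the stabilizer of \( \mu \) in \( P' \). Since \( U \) preserves \( M_0 \), we have \( U \leq I \), and so \( I = U(N \cap I)U \). Suppose that \( n \in N \cap I \) lies over \( w \). Then \( w \in \langle s_2, \dots, s_r \rangle \), so \( w \) fixes \( e_1 \). Moreover, \( n \) permutes the root subgroups of \( R \) and fixes \( \mu \), so \( w \) fixes \( \alpha_1 = e_1 - e_2 \). Hence \( w \in \langle s_3, \dots, s_r \rangle \), and \( I \leq P \cap P' \). Eigenspaces of distinct characters of \( R \) are independent, so
\[ \chi(1) \geq |P':I| \dim M_0 \geq |P' : P \cap P'|\,\psi(1). \]
Now~\eqref{degree} follows from~\eqref{index}.

Next we claim that for each \( \psi \in \Irr(K) \),
\begin{equation}\label{count}
\sum_{\chi \text{ assigned to } \psi} d_\chi \leq 2r^2q^8d_\psi.
\end{equation}
Inflate \( \psi \) to \( QK \), and put \( \phi = \Ind_{QK}^P \psi \). By Frobenius reciprocity, every \( \chi \) assigned to \( \psi \) is a constituent of \( \Ind_P^G \phi \). So the sum in~\eqref{count} is at most the dimension of the space of \( U \)-fixed vectors of \( \Ind_P^G \phi \).

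The \( (P,U) \)-double cosets are represented by elements \( n \in N \), one over the shortest element of each coset \( W_Lw \), where \( W_L = \langle s_1, s_3, \dots, s_r \rangle \). There are \( |W:W_L| \leq 2r^2 \) of them, and each satisfies \( U_K \leq nUn^{-1} \). By Mackey's formula, the dimension in question is the sum over these \( n \) of the dimensions of the fixed spaces of \( P \cap nUn^{-1} \) in \( \phi \). Each summand is at most the dimension of the fixed space of \( U_K \) in \( \phi \). The restriction of \( \phi \) to \( K \) is a sum of \( |L:K| \) conjugates of \( \psi \), and by Sylow's theorem each of them has a \( U_K \)-fixed space of dimension \( d_\psi \). This proves~\eqref{count}.

By~\eqref{degree} and~\eqref{count}, the characters assigned to \( \psi \) contribute at most
\[ \frac{(2r^2q^8d_\psi)^{5/2}}{(q^{-5}m(G)\psi(1))^{1/2}} \leq \frac{r^5q^{25}}{m(G)^{1/2}} \cdot \frac{d_\psi^{5/2}}{\psi(1)^{1/2}} \]
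to \( \sigma(\mathcal{O}) \). Summing over \( \psi \) finishes the proof.
\end{proof}

To deal with special characters we use the action on \( M^U \) of the Hecke algebra of \( (G,U) \), which was studied by Yokonuma~\cite{yokonuma}. Let \( \Pi \) be the orthogonal projection of \( M \) onto \( M^U \), and for \( g \in G \) let \( T(g) = T_\chi(g) \) be the restriction of \( \Pi\rho(g) \) to \( M^U \). The operator \( T(g) \) depends only on \( UgU \) and has operator norm at most \( 1 \). It is unitary for \( g \in H \). Moreover,
\[ T(g)^* = T(g^{-1}), \qquad T(g)T(g') = \frac{1}{|U|}\sum_{u \in U} T(gug'). \]
In particular, \( T(n)T(n') = T(nn') \) whenever \( n, n' \) lie over elements \( w, w' \) with \( \ell(ww') = \ell(w) + \ell(w') \).

It is well known that \( T(n) \) is invertible for all \( n \in N \), and we recall the reason. It is enough to consider \( n = n_i \). If \( T(n_i)v = 0 \), then \( T(g)v = 0 \) for all \( g \in UHn_iU = Bs_iB \). For \( u \in U \) the element \( n_i^{-1}un_i \) lies either in \( U \) or in \( Bs_iB \), and the first case occurs for \( |U|/q_i \) elements \( u \). Hence \( 0 = T(n_i^{-1})T(n_i)v = v/q_i \).

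If \( W \) has type \( B_r \), let \( \kappa(w) \) be the number of indices \( j \) for which \( we_j \) is a negative root. This is also the number of occurrences of \( s_r \) in any reduced word for \( w \).

\begin{lemma}\label{special}
If \( W \) has type \( A_r \) or \( D_r \), then \( \mathcal{S} = \{1\} \). If \( W \) has type \( B_r \), then for each \( \chi \in \mathcal{S} \) there is \( \tau \in (0,1] \) such that for all \( w \in W \) and \( g \in BwB \) the operator \( \tau^{-\kappa(w)}T_\chi(g) \) is unitary. In all cases,
\[ \sum_{\chi \in \mathcal{S}} d_\chi^{5/2} \leq q^4. \]
\end{lemma}
\begin{proof}
Let \( \chi \in \mathcal{S} \). Suppose that \( G_i \) fixes \( M^U \) pointwise and that \( s_is_j \) has order \( 3 \). Put \( y = n_in_j \). Since \( s_is_j\alpha_i = \alpha_j \), the element \( n' = yn_iy^{-1} \) belongs to \( G_j \) and lies over \( s_j \). We have
\[ T(n')T(y) = T(n'y) = T(yn_i) = T(y)T(n_i) = T(y), \]
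so \( T(n') \) is the identity. As \( \rho(n') \) is unitary, \( n' \) fixes \( M^U \) pointwise, and hence so does \( G_j = \langle X_j, n' \rangle \).

Starting from \( G_1 \), we conclude that \( G_1, \dots, G_{r-1} \) fix \( M^U \) pointwise. If \( W \) has type \( A_r \) or \( D_r \), then the same is true of \( G_r \), and \( \chi = 1 \).

Now let \( W \) have type \( B_r \), and put \( A = T(n_r) \). Let \( g \in BwB \). The element of \( N \cap UgU \) is the product of an element of \( H = H_1 \cdots H_r \) and of the elements \( n_i \) along a reduced word for \( w \). Discarding the factors that act trivially, we get
\begin{equation}\label{power}
T(g) = T(h)A^{\kappa(w)},
\end{equation}
where \( h \in H_r \) depends on \( g \) but not on \( \chi \in \mathcal{S} \).

The operators \( T(g) \) span \( \End(M^U) \), because \( \rho(G) \) spans \( \End(M) \). Hence \( A \) and \( T(H) \) generate \( \End(M^U) \). Since \( n_r^{-2} \in H \), we have \( A^* = T(n_r^{-2})A = AT(n_r^{-2}) \), so \( A^* \) commutes with \( A \). For \( h \in H \) we also have
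\[ A^*AT(h) = A^*T(n_rhn_r^{-1})A = T(h)A^*A. \]
Thus \( A^*A \) is central in \( \End(M^U) \), so it is a scalar \( \tau^2 \) with \( 0 < \tau \leq 1 \). By~\eqref{power}, this proves the second assertion.

Finally, the tuples \( (T_\chi(g))_{\chi \in \mathcal{S}} \), \( g \in G \), span \( \bigoplus_{\chi \in \mathcal{S}} \End(M_\chi^U) \), because the group algebra maps onto \( \bigoplus_{\chi \in \mathcal{S}} \End(M_\chi) \). The set \( G_rU = U(N \cap G_r)U \) is a subgroup, so the tuples with \( g \in N \cap G_r \) span a subalgebra. By~\eqref{power}, this subalgebra contains all the tuples. Therefore
\[ \sum_{\chi \in \mathcal{S}} d_\chi^2 \leq |N \cap G_r| = 2|H_r| \leq q^3, \]
and \( \sum_{\chi \in \mathcal{S}} d_\chi^{5/2} \leq q^{15/4} \leq q^4 \).
\end{proof}

The Landazuri--Seitz bounds~\cite{landazuriSeitz}, see also~\cite[Table~5.3.A]{kleidman}, imply that for \( r \geq 9 \),
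\begin{equation}\label{ls}
\chi(1) \geq q^{r-1} \quad\text{for all } \chi \in \Irr(G) \setminus \{1\}.
\end{equation}

\begin{proposition}\label{sum}
There are absolute constants \( c \) and \( r_0 \) such that for \( r \geq r_0 \),
\[ \sigma(\mathcal{O}) \leq r^5q^c\, m(G)^{-1/2}. \]
Moreover, \( \sigma_G \to 0 \) as \( r \to \infty \), uniformly in \( q \).
\end{proposition}
\begin{proof}
Choose \( r_0 \geq 9 \) such that \( r^5q^{25-r/2} \leq 1/2 \) for all \( r \geq r_0 \) and \( q \geq 2 \). Choose \( a \geq 5 \) such that every group of Lie type of rank less than \( r_0 \) has order at most \( q^a \).

We show by induction on the rank that \( \sigma(\Irr(G)) \leq q^a \) for groups of Lie type of all ranks. If \( r < r_0 \), then \( d_\chi \leq \chi(1) \) gives \( \sigma(\Irr(G)) \leq \sum_\chi \chi(1)^2 = |G| \leq q^a \). If \( r \geq r_0 \), then by Lemmas~\ref{step} and~\ref{special} and by~\eqref{index},
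\[ \sigma(\Irr(G)) = \sigma(\mathcal{S}) + \sigma(\mathcal{O}) \leq q^4 + \tfrac{1}{2}\sigma(\Irr(K)) \leq q^4 + \tfrac{1}{2}q^a \leq q^a. \]

Applying Lemma~\ref{step} once more, we obtain the first assertion with \( c = a + 25 \). Together with~\eqref{index}, \eqref{ls} and Lemma~\ref{special}, it gives
\[ \sigma_G \leq r^5q^{c - r/2} + q^{4 - (r-1)/2}, \]
and the second assertion follows.
\end{proof}

Proposition~\ref{sum} is all that Theorems~\ref{main} and~\ref{mix} require in large rank. For Theorem~\ref{rate} we need more, because a special character can have degree much smaller than \( m(G) \). This happens for Weil characters of symplectic and unitary groups.

\begin{lemma}\label{specialsmall}
If \( r \) exceeds a suitable absolute constant, then with probability at least \( 1 - 1/m(G) \),
\[ \sum_{\chi \in \mathcal{S} \setminus \{1\}} Y_\chi \leq \frac{1}{2}. \]
\end{lemma}
\begin{proof}
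By Lemma~\ref{special}, we may assume that \( W \) has type \( B_r \). Let \( x_i \in Bw_iB \), and put \( \kappa_i = \kappa(w_i) \) for \( i = 1,2,3 \).

Suppose that \( \kappa(w) = r - b \). Then \( we_j \) is positive for \( b \) indices \( j \), and \( w \) keeps positive all the \( b(b+1)/2 \) roots \( e_j \) and \( e_j + e_{j'} \) formed from these indices. Hence \( \ell(w_0) - \ell(w) \geq b^2/2 \). By~\eqref{cell} and~\eqref{index}, the probability that \( \kappa_i < 5r/6 \) for some \( i \) is at most
\[ 3|W|q^{-r^2/72} \leq 3(2r)^rq^{-r^2/72} \leq q^{-5r} \leq 1/m(G), \]
provided that \( r \) is large enough.

Assume now that \( \kappa_1, \kappa_2, \kappa_3 \geq 5r/6 \). Let \( \chi \in \mathcal{S} \setminus \{1\} \), and let \( \tau \) be as in Lemma~\ref{special}. Since \( \Pi_i = \rho(g_i)\Pi\rho(g_i)^{-1} \), we have
\[ \|\Pi_1 \cdots \Pi_k\| = \|T(x_1) \cdots T(x_{k-1})\|. \]
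For every \( g \in G \), Lemma~\ref{special} gives \( \|T(g)\|^2 \geq d_\chi\tau^{2r} \). By Lemma~\ref{moment}(a) with \( k = 2 \), the mean of \( \|T(g)\|^2 \) over \( G \) is \( d_\chi^2/\chi(1) \). Hence \( \tau^{2r} \leq d_\chi/\chi(1) \), and
\[ Y_\chi = \chi(1)\,d_\chi\,\tau^{\kappa_1 + \kappa_2 + \kappa_3} \leq \chi(1)\,d_\chi\,\tau^{5r/2} \leq d_\chi^{9/4}\chi(1)^{-1/4}. \]
By Lemma~\ref{special} and~\eqref{ls}, the sum of these numbers is at most \( q^{4-(r-1)/4} \), which is at most \( 1/2 \) for \( r \geq 21 \).
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{rate} and~\ref{mix}}\label{mainsec}

\noindent\emph{Proof of Theorem~\ref{rate}.}
The lower bound is Lemma~\ref{lower}. For the upper bound, suppose first that \( r \) is large enough for Proposition~\ref{sum} and Lemma~\ref{specialsmall} to apply. If \( U_1U_2U_3U_4 \neq G \), then \( \nu_4 \) vanishes somewhere, so \( \sum_{\chi \neq 1} Y_\chi \geq 1 \) by Lemma~\ref{moment}(b). Hence either the inequality of Lemma~\ref{specialsmall} fails, or \( \sum_{\chi \in \mathcal{O}} Y_\chi \geq 1/2 \). By Lemma~\ref{moment}(c) and Proposition~\ref{sum},
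\[ 1 - \pi_4(G) \leq \frac{1}{m(G)} + 4\sigma(\mathcal{O})^2 \leq \frac{1 + 4r^{10}q^{2c}}{m(G)}, \]
which is a bound of the required form. For the finitely many remaining ranks we have \( m(G) \leq |G| \leq q^C \) once \( C \) is large enough, and the upper bound is trivial.

Finally, \( m(G) \geq q^r \) by~\eqref{index}, so \( qr = m(G)^{o(1)} \) as \( r \to \infty \), uniformly in \( q \). This gives the last assertion. \qed
\medskip

Every sequence of groups of Lie type with orders tending to infinity has a subsequence in which either \( r \to \infty \), or the type is fixed and \( q \to \infty \). So in the next two proofs it suffices to treat these two cases.
\medskip

\noindent\emph{Proof of Theorem~\ref{main}.}
By the description of Schur multipliers~\cite[Theorem~5.1.4]{kleidman}, all but finitely many groups in the statement are groups of Lie type in our sense, and we may disregard the others. If \( r \to \infty \), then \( \pi_4(G) \to 1 \) by Theorem~\ref{rate}. If the type is fixed, then \( \pi_4(G) \to 1 \) by Corollary~\ref{largeq}.

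Let \( l \) be the rank of \( \mathbf{G} \). The order formulae~\cite[Sections~9.4 and~14.3]{carter} show that \( |\mathbf{G}^F| \) is at least a positive absolute constant times \( q^l|U|^2 \), while \( |Z(\mathbf{G}^F)| \leq l+1 \). Thus \( |U|^2/|G| = O(l/q^l) \), which tends to \( 0 \) in both cases. By Lemma~\ref{three}, \( \pi_3(G) \to 0 \). \qed
\medskip

\noindent\emph{Proof of Theorem~\ref{mix}.}
By Lemma~\ref{moment}(b)--(d) and Markov's inequality, each of the two assertions fails with probability at most \( \sigma_G^2/\min\{\epsilon, \epsilon^2\} \). So Proposition~\ref{sum} settles the case \( r \to \infty \).

Suppose that the type is fixed and \( q \to \infty \). Then (a) follows from Corollary~\ref{largeq}. For (b) we use a theorem of Liebeck and Shalev~\cite[Theorem~1.1]{liebeckShalevZeta}: for quasisimple groups of a fixed Lie type, if \( h \) is the Coxeter number of \( \mathbf{G} \) and \( s > 2/h \), then \( \sum_{\chi \neq 1} \chi(1)^{-s} \to 0 \) as \( q \to \infty \). The hypothesis of (b) means that \( h \geq 5 \), so we may take \( s = 1/2 \).

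A character \( \chi \) with \( d_\chi > 0 \) is a constituent of \( \Ind_B^G \theta \) for some linear character \( \theta \) of \( B/U \). The \( U \)-fixed space of this induced representation has dimension \( |W| \), so \( d_\chi \leq |W| \). Hence
\[ \sigma_G \leq |W|^{5/2}\sum_{\chi \neq 1} \chi(1)^{-1/2} \to 0, \]
and (b) follows. \qed
\medskip

Some restriction on the type is necessary in Theorem~\ref{mix}(b). In \( \SL_2(q) \) the identity has \( 2q-1 \) factorizations in \( UVUV \), whereas \( |U|^4/|G| \sim q \), and with probability tending to \( 1 \) the function \( \nu_4 \) is a two-sided translate of the corresponding function for \( UVUV \). We have not determined whether the types \( A_2 \), \( A_3 \) and \( B_2 \) must be excluded.

\section{Proof of Theorem~\ref{lpmain}}\label{appsec}

The reduction to quasisimple groups is the one used in~\cite{liebeckPyber} and~\cite{skresanov}. It rests on the following consequence of the Larsen--Pink theorem~\cite{larsenPink}.

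\begin{lemma}[{\cite[Corollary~3.1]{liebeckPyber}, \cite[Lemma~5]{skresanov}}]\label{lp}
For every \( n \) there is a constant \( J(n) \) with the following property. If \( \F \) has characteristic \( p > 2 \), then each finite group \( G \leq \GL_n(\F) \) has a normal subgroup \( G_0 \geq O_p(G) \) of index at most \( J(n) \) such that \( G_0/O_p(G) \) is a central product of an abelian \( p' \)-group and quasisimple groups \( Q_1, \dots, Q_k \). Here \( k \leq J(n) \), and each \( Q_i/Z(Q_i) \) is of Lie type in characteristic \( p \) and has rank at most \( J(n) \).
\end{lemma}

\noindent\emph{Proof of Theorem~\ref{lpmain}.}
The statement is vacuous for \( p \leq f(n) \), so we may assume that \( p > \max\{3, J(n)\} \). Then \( G \) has no nontrivial \( p' \)-quotient, and \( |G:G_0| < p \). Hence \( G = G_0 \), and \( G/O_p(G) \) is a quotient of \( Q_1 \times \dots \times Q_k \).

Exceptional Schur multipliers occur only in characteristics \( 2 \) and \( 3 \), so each \( Q_i \) is a group of Lie type in our sense, with field parameter at least \( p \). Let \( W_i \) be its Weyl group. A random Sylow \( p \)-subgroup of the direct product is the product of random Sylow \( p \)-subgroups of the factors. So by Corollary~\ref{largeq}, four of them multiply to \( Q_1 \times \dots \times Q_k \) with probability at least
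\[ 1 - \frac{3}{p}\sum_{i=1}^k |W_i|. \]
A surjective homomorphism takes a uniformly random Sylow \( p \)-subgroup to a uniformly random Sylow \( p \)-subgroup, so the same bound holds for \( G/O_p(G) \). It also holds for \( G \), since every Sylow \( p \)-subgroup of \( G \) contains \( O_p(G) \). By Lemma~\ref{lp}, the sum \( \sum_i |W_i| \) is bounded in terms of \( n \), and the theorem follows. \qed

\end{document}
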